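\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kbar}{\overline{k}}

\begin{document}

\title{Space-filling curves of minimal degree via the Lang isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every $n$ and $q$, the least degree of an irreducible curve over $\FF_q$ passing through all rational points of $\PP^n$: it is $q^{n-1}+2q^{n-2}+\cdots+(n-1)q+n$. The minimum is attained by an explicit smooth determinantal curve. This extends Tallini's theorem on plane curves to all dimensions, and shows that Homma's bound for the number of points on a nondegenerate curve is attained in every projective space. Products of projective spaces and affine spaces are also treated.
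\end{abstract}

\section{Introduction}

A curve in a variety over the finite field $\FF_q$ is called \emph{space-filling} if it contains every rational point of the variety. In 1961 G.~Tallini \cite{Tallini} showed that the least degree of an irreducible space-filling curve in the projective plane is $q+2$, and described the curves of this degree. M.~Homma and S.~J.~Kim \cite{HK13} later proved that these curves are smooth. N.~Katz \cite{Katz} constructed smooth space-filling curves in affine spaces and asked whether every smooth, projective, geometrically connected variety contains one; O.~Gabber \cite{Gabber} and B.~Poonen \cite{Poonen} showed that it does.

The curves of Gabber and Poonen are cut out by hypersurfaces of large degree, and Tallini's problem of finding the least degree has remained open beyond a few cases. It has been solved for the affine plane \cite{Homma20} and for $\PP^1\times\PP^1$ \cite{HK23}. In $\PP^3$, explicit examples and their minimality have been studied by A.~Campbell, F.~Dedvukaj, D.~McCormick, H.-B.~Moon and J.~Morales \cite{CDMMM}. Here we solve the problem for projective spaces of every dimension over every finite field. Put
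\[
d_n=q^{n-1}+2q^{n-2}+\cdots+(n-1)q+n .
\]
Write $x$ for the column vector of homogeneous coordinates on $\PP^n$, and $x^{(q)}$ for the vector of their $q$-th powers. Given a square matrix $\theta$ of size $n+1$ over $\FF_q$, let $C_\theta\subseteq\PP^n$ be the closed subscheme defined by the $3\times3$ minors of
\[
\bigl(\;x\;\big|\;\theta x\;\big|\;x^{(q)}\;\bigr).
\]

\begin{theorem}\label{main}
Let $n\ge1$ and let $q$ be any prime power.
\begin{enumerate}
\item[(i)] Every space-filling curve in $\PP^n$ over $\FF_q$ has degree at least $d_n$.
\item[(ii)] If the characteristic polynomial of $\theta$ is irreducible over $\FF_q$, then $C_\theta$ is a smooth, geometrically connected, space-filling curve of degree $d_n$. Its genus is $\frac12(n-1)(q^n+\cdots+q)$.
\end{enumerate}
\end{theorem}

Throughout, curves are integral but may be singular, so the theorem also says that singularities do not help to lower the degree. When $n=2$ there is a single minor, which is Tallini's equation. For large $n$ one cannot hope to use complete intersections. A nonzero form vanishing on $\PP^n(\FF_q)$ has degree at least $q+1$, so a space-filling complete intersection has degree at least $(q+1)^{n-1}$, and for fixed $q$ this exceeds $d_n$ by a factor growing exponentially with $n$.

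Part (i) is a consequence of Homma's bound \cite{Homma12} for the number of points on a nondegenerate curve. Section \ref{sec:lower} proves that bound in the form we need, by attaching a local weight to each point of a curve and summing the weights along the curve.

The new assertion is (ii), which is proved in section \ref{sec:curve}. In coordinates diagonalising $\theta$, the part of $C_\theta$ in the coordinate torus is the inverse image of a line under a Lang isogeny \cite{Lang}, and hence is smooth. Only $n+1$ points lie outside the torus. A local calculation at these points gives smoothness there, and also yields the degree, the connectedness and the genus. The section ends with a partial uniqueness result.

Section \ref{sec:other} concerns other ambient spaces. Fibre products of the curves $C_\theta$ give the least multidegree in products of projective spaces, under a hypothesis which for two factors excludes only $\PP^1\times\PP^1$ over $\FF_2$. For $\Aff^n$ we find the least degree exactly when $n\le q+1$, and to within $(n-1)/q$ in general.

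\subsection{Notation}
We write $k=\FF_q$ and fix an algebraic closure $\kbar$. A point or hyperplane is \emph{rational} if it is defined over $k$. A \emph{curve} in a $k$-variety is an integral closed $k$-subscheme of dimension one. All degrees are taken over $k$. For $i\ge0$ put $[i]=(q^i-1)/(q-1)$. Then $\PP^n$ has $N:=[n+1]$ rational points and $N$ rational hyperplanes, and
\begin{equation}\label{dn}
d_n=[1]+[2]+\cdots+[n]=\frac{q[n]-n}{q-1}=\frac{N-n-1}{q-1}.
\end{equation}
Since $[i]<q^i$, we have $[1]+\cdots+[n-1]<[n]$, and so $d_n<2[n]$.

\section{Local weights and the lower bound}\label{sec:lower}

Let $X$ be a regular, integral, projective curve over $k$, and let $f:X\to\PP^n$ be a morphism whose image lies in no rational hyperplane. For a closed point $z\in X$ and a rational hyperplane $H$, let $v_z(H)$ be the multiplicity of $z$ in the divisor $f^*H$. Define the \emph{weight} of $z$ to be
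\[
w(z)=\deg z\cdot\sum_H v_z(H),
\]
where $H$ runs over the rational hyperplanes. Each $f^*H$ has degree $\deg f^*\OO(1)$, so
\begin{equation}\label{sum}
\sum_{z\in X}w(z)=N\deg f^*\OO(1).
\end{equation}

\begin{lemma}\label{weight}
If $f(z)$ is a rational point, then $w(z)\ge d_n$. If equality holds, then $\deg z=1$ and $v_z(H)=1$ for some $H$.
\end{lemma}

\begin{proof}
There are $[n]$ rational hyperplanes through $f(z)$. Hence if $\deg z\ge2$ then $w(z)\ge2[n]>d_n$.

Suppose that $\deg z=1$. Let $U_j$ be the $k$-vector space of linear forms whose pull-backs vanish to order at least $j$ at $z$. Then $\dim U_0=n+1$, and taking the leading coefficient embeds $U_j/U_{j+1}$ in the residue field $k$. Therefore $\dim U_j\ge n+1-j$, and
\[
w(z)=\sum_{j\ge1}[\dim U_j]\ \ge\ \sum_{j=1}^n[n+1-j]=d_n .
\]
In the case of equality we have $\dim U_1=n$ and $\dim U_2=n-1$, so some form vanishes to order exactly one.
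\end{proof}

\begin{proposition}[Homma \cite{Homma12}]\label{homma}
Let $C\subseteq\PP^n$ be a curve lying in no rational hyperplane. Then
\[
d_n\cdot\#C(k)\le N\deg C .
\]
If equality holds, then $C$ is smooth at each of its rational points.
\end{proposition}

\begin{proof}
Apply \eqref{sum} to the normalisation $X$ of $C$. At least one point of $X$ lies over each $P\in C(k)$, so the inequality follows from lemma \ref{weight}.

Suppose that equality holds. Then exactly one point $z$ lies over $P$, and $w(z)=d_n$. So $\OO_{X,z}$ is a finite $\OO_{C,P}$-module, the two local rings have the same residue field, and the maximal ideal of $\OO_{C,P}$ contains a uniformiser of $\OO_{X,z}$. By Nakayama's lemma the rings are equal.
\end{proof}

A space-filling curve has $N$ rational points and lies in no rational hyperplane, so theorem \ref{main}(i) follows.

\section{The determinantal curve}\label{sec:curve}

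Let $\theta$ have irreducible characteristic polynomial $\chi$, and put $C=C_\theta$. Such matrices exist for all $n$ and $q$: take the companion matrix of an irreducible polynomial of degree $n+1$. When $n=1$ there are no minors and $C=\PP^1$; the arguments below include this case, which is needed in section \ref{sec:other}.

A rational point is represented by a vector satisfying $x^{(q)}=x$, so $C$ contains $\PP^n(k)$. The other properties of $C$ may be checked on $\overline C=C\times_k\kbar$.

\subsection{Eigencoordinates}

Let $\alpha\in\FF_{q^{n+1}}$ be a root of $\chi$, and choose a nonzero row vector $e$ over $\FF_{q^{n+1}}$ with $e\theta=\alpha e$. For $i\in\ZZ/(n+1)$, the vector $e^{(q^i)}$ is a left eigenvector of $\theta$ with eigenvalue $\alpha_i=\alpha^{q^i}$. These eigenvalues are distinct, so the linear forms
\[
y_i=e^{(q^i)}x\qquad(i\in\ZZ/(n+1))
\]
are homogeneous coordinates on $\PP^n_{\kbar}$. We have $e^{(q^i)}\theta x=\alpha_iy_i$ and $e^{(q^i)}x^{(q)}=y_{i-1}^q$. Invertible row operations do not change an ideal of minors, so $\overline C$ is defined by the $3\times3$ minors of the matrix with rows
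\begin{equation}\label{rows}
\bigl(\,y_i,\ \ \alpha_iy_i,\ \ y_{i-1}^q\,\bigr)\qquad(i\in\ZZ/(n+1)).
\end{equation}
Let $T\subset\PP^n_{\kbar}$ be the torus on which no $y_i$ vanishes. Let $Q_j$ be the point whose only nonzero coordinate is $y_j$.

\begin{lemma}\label{boundary}
The points of $\overline C$ outside $T$ are exactly $Q_0,\dots,Q_n$.
\end{lemma}

\begin{proof}
At $Q_j$ the first two columns of \eqref{rows} are proportional, so $Q_j\in\overline C$. At any other $\kbar$-point of $\overline C$ they are independent, because the $\alpha_i$ are distinct. The third column is then a combination of them, say $y_{i-1}^q=(a-b\alpha_i)y_i$ for all $i$. If some $y_i$ vanished, then so would $y_{i-1}$, and hence so would every coordinate.
\end{proof}

\subsection{The curve inside the torus}

Consider the homomorphism
\[
\Lambda:T\longrightarrow T,\qquad (y_i)_i\longmapsto(y_{i-1}^q/y_i)_i .
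\]
This is the Lang isogeny of a nonsplit $k$-form of $T$. It acts on the character lattice $\{m\in\ZZ^{n+1}:\sum m_i=0\}$ as $q\sigma-1$, where $\sigma$ is a cyclic shift. The eigenvalues of $\sigma$ on this lattice are the $(n+1)$-th roots of unity $\zeta\ne1$, and
\[
\prod_{\zeta\neq1}(1-q\zeta)=1+q+\cdots+q^n=N .
\]
Thus $\Lambda$ is an isogeny of degree $N$. As $N$ is prime to $q$, it is a finite \'etale Galois covering, with group $G=\ker\Lambda$.

Let $\ell\subseteq\PP^n_{\kbar}$ be the line consisting of the points $(a-b\alpha_i)_i$, for $(a:b)\in\PP^1$. The coordinate $t=a/b$ identifies $\ell\cap T$ with
\[
B=\PP^1_{\kbar}\setminus\{\alpha_0,\dots,\alpha_n\}.
\]

\begin{lemma}\label{torus}
We have $\overline C\cap T=\Lambda^{-1}(\ell\cap T)$ as schemes. In particular, $\overline C\cap T$ is a $G$-torsor over $B$, and is smooth of pure dimension one.
\end{lemma}

\begin{proof}
On $T$ we may divide the $i$-th row of \eqref{rows} by $y_i$. The rows become $(1,\alpha_i,s_i)$, where $s=\Lambda(y)$. The $3\times3$ minors of this matrix are linear forms in $s$, and they span the space of linear forms vanishing on $\ell$.
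\end{proof}

\subsection{The curve at the coordinate points}

\begin{lemma}\label{local}
The scheme $\overline C$ is smooth of dimension one at $Q_j$. For $1\le i\le n$, the function $y_{j+i}/y_j$ on $\overline C$ vanishes at $Q_j$ to order exactly $[i]$.
\end{lemma}

\begin{proof}
Shifting the indices, we may assume that $j=0$. Work in the chart $y_0=1$, in which $Q_0$ is the origin and row $0$ of \eqref{rows} is $(1,\alpha_0,y_n^q)$. Subtract multiples of the first column from the other two, so that this row becomes $(1,0,0)$. The ideal of $\overline C$ is then generated by the $2\times2$ minors of the matrix with rows
\[
\bigl(\,c_iy_i,\ \ y_{i-1}^q-y_n^qy_i\,\bigr)\qquad(1\le i\le n),
\]
where $c_i=\alpha_i-\alpha_0\neq0$.

The second entry of row $1$ is $u=1-y_n^qy_1$, which is a unit at the origin. So the ideal is locally generated by the $n-1$ minors which involve row $1$. Up to sign, these are
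\begin{equation}\label{localeq}
u_iy_i-c_1y_1y_{i-1}^q\qquad(2\le i\le n),
\end{equation}
where $u_i=c_iu+c_1y_1y_n^q$ is again a unit at the origin.

The linear parts of \eqref{localeq} are $c_2y_2,\dots,c_ny_n$. Hence $\overline C$ is smooth of dimension one at $Q_0$, with uniformiser $y_1$. If $v$ is the corresponding valuation, then \eqref{localeq} gives $v(y_i)=1+q\,v(y_{i-1})$. By induction, $v(y_i)=[i]$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(ii)]
By lemmas \ref{boundary}, \ref{torus} and \ref{local}, $\overline C$ is smooth of pure dimension one and $\overline C\cap T$ is dense in it. The hyperplane $y_0=0$ meets $\overline C$ only at $Q_1,\dots,Q_n$, and its intersection multiplicity at $Q_j$ is $[n+1-j]$. Therefore
\[
\deg C=[1]+\cdots+[n]=d_n .
\]

Next we prove that $\overline C$ is connected. The group $G$ acts on $\PP^n_{\kbar}$ by scaling the coordinates $y_i$. It preserves $\overline C\cap T$, hence also $\overline C$, and it fixes every $Q_j$. Each connected component of $\overline C$ is a projective curve, so it meets the hyperplane $y_0=0$ and thus contains some $Q_j$. It follows that each component is stable under $G$. On the other hand, $G$ permutes the components transitively, since $\overline C\cap T$ is a $G$-torsor over the connected curve $B$. So there is only one component.

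Finally, the covering $\overline C\cap T\to B$ extends to a morphism $t:\overline C\to\PP^1_{\kbar}$ of degree $N$. Since the covering is finite, $t^{-1}(B)=\overline C\cap T$. So the $n+1$ points $Q_j$ map onto the $n+1$ points $\alpha_i$, and $t$ is totally ramified at each of them. The ramification is tame, and the Riemann--Hurwitz formula gives
\[
2g-2=-2N+(n+1)(N-1).
\]
Thus $g=\frac12(n-1)(N-1)$.
\end{proof}

We record the properties of $t$ which will be used later.

\begin{lemma}\label{cover}
The morphism $t$ is defined over $k$ and sends every rational point to $\infty$. It has degree $N$, is totally ramified over each root of $\chi$, and is \'etale elsewhere.
\end{lemma}

\begin{proof}
Only the first sentence remains to be proved. On the open subscheme of $C$ where $x$ and $\theta x$ are independent, there are unique sections $a,b$ of $\OO(q-1)$ with $x^{(q)}=ax-b\theta x$. They are defined over $k$ by Cramer's rule. In eigencoordinates the relation reads $y_{i-1}^q/y_i=a-b\alpha_i$, so $t=a/b$. Since $\theta$ has no eigenvector over $k$, every rational point lies in this open subscheme, and $b$ vanishes there.
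\end{proof}

\begin{example}
In $\PP^3$ the least degree is $q^2+2q+3$. It is attained by a curve of genus $q^3+q^2+q$ cut out by four surfaces of degree $q+2$. Over $\FF_2$, the least degree in $\PP^n$ is $2^{n+1}-n-2$.
\end{example}

\begin{remark}
Pulling back a Lang isogeny is the classical way to construct abelian coverings of a curve \cite{Serre}, and as an abstract curve $C_\theta$ is familiar. The covering $t$ is cyclic with group $k[\theta]^\times/k^\times$, is tamely ramified only over $\chi$, and splits completely over $\infty$. By class field theory, $k(C_\theta)$ is the maximal real subfield of Carlitz's cyclotomic function field of conductor $\chi$; see \cite{Hayes}. What matters for theorem \ref{main} is the embedding of this curve in $\PP^n$.
\end{remark}

\subsection{Partial uniqueness}

By proposition \ref{homma}, any space-filling curve of degree $d_n$ has a tangent line at each rational point. The curves $C_\theta$ can be recognised from these lines. Recall that a \emph{Singer group} is the group $\FF_{q^{n+1}}^\times/k^\times$, acting on $\PP^n$ through some $k$-linear identification of $k^{n+1}$ with $\FF_{q^{n+1}}$.

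\begin{proposition}\label{unique}
Let $q\ge4$ and $n\ge2$, and let $Y\subset\PP^n$ be a space-filling curve of degree $d_n$. The following are equivalent:
\begin{enumerate}
\item[(a)] $Y=C_\theta$ for some $\theta$ with irreducible characteristic polynomial;
\item[(b)] $Y$ is stable under a Singer group;
\item[(c)] there is a matrix $\theta$ over $k$ such that, for each nonzero $P\in k^{n+1}$, the tangent line to $Y$ at $P$ is spanned by $P$ and $\theta P$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $k[\theta]^\times$ commutes with $\theta$ and with $x\mapsto x^{(q)}$, so (a) implies (b). Given (b), the tangent line at $1\in\FF_{q^{n+1}}$ is spanned by $1$ and some other element, and multiplication by that element satisfies (c).

Assume (c). If $x=P+sx_1+O(s^2)$ with $P\in k^{n+1}$, then $x^{(q)}-x=-sx_1+O(s^2)$, and so
\begin{equation}\label{jet}
x\wedge\theta x\wedge x^{(q)}=-s\,(P\wedge\theta P\wedge x_1)+O(s^2).
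\end{equation}
Hence each minor defining $C_\theta$ vanishes on $Y$ to order at least two at all $N$ rational points. The minors have degree $q+2$, and by \eqref{dn},
\[
(q+2)d_n<\frac{q+2}{q-1}N\le2N .
\]
So they vanish identically on $Y$; that is, $Y\subseteq C_\theta$.

Let $W\subseteq k^{n+1}$ be a minimal nonzero $\theta$-stable subspace. Then $\theta|_W$ has irreducible characteristic polynomial, and $\dim W\ge2$ by (c). By theorem \ref{main}, $C_{\theta|_W}\subseteq\PP(W)$ is a curve, and it is contained in $C_\theta$. Choose a rational point $P$ of $\PP(W)$. By \eqref{jet}, the tangent space of $C_\theta$ at $P$ has dimension one, so $C_\theta$ contains only one curve through $P$. Therefore $Y=C_{\theta|_W}$. As $Y$ is space-filling, $W=k^{n+1}$, which gives (a).
\end{proof}

\begin{remark}
In the plane, every space-filling curve of degree $q+2$ is of the form $C_\theta$ \cite{Tallini,HK13}. We do not know whether the corresponding statement holds for $n\ge3$.
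\end{remark}

\section{Other ambient spaces}\label{sec:other}

\subsection{Products of projective spaces}

For a curve $C$ in $\PP^{n_1}\times\cdots\times\PP^{n_r}$, where all $n_i\ge1$, let $\deg_iC$ be the degree on $C$ of the pull-back of $\OO(1)$ from the $i$-th factor.

\begin{theorem}\label{product}
Every space-filling curve $C\subseteq\PP^{n_1}\times\cdots\times\PP^{n_r}$ satisfies
\[
\deg_iC\ \ge\ d_{n_i}\prod_{j\ne i}[n_j+1]\qquad(1\le i\le r).
\]
Suppose that there are pairwise distinct monic irreducible polynomials $\chi_1,\dots,\chi_r$ over $k$ with $\deg\chi_i=n_i+1$. Then some smooth, geometrically connected, space-filling curve attains all $r$ bounds at once.
\end{theorem}

\begin{proof}
Map the normalisation of $C$ to $\PP^{n_i}$. The image contains every rational point, so it lies in no rational hyperplane. At least $\prod_j[n_j+1]$ closed points of the normalisation have rational image, and the inequality follows from \eqref{sum} and lemma \ref{weight}.

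For the construction, choose $\theta_i$ with characteristic polynomial $\chi_i$, and let $t_i:C_{\theta_i}\to\PP^1$ be the morphism of lemma \ref{cover}. Put
\[
D_m=C_{\theta_1}\times_{\PP^1}\cdots\times_{\PP^1}C_{\theta_m}\qquad(1\le m\le r).
\]
Then $D_r$ is a closed subscheme of $\prod_i\PP^{n_i}$. It contains every rational point, since each $t_i$ sends all rational points to $\infty$.

The $\chi_i$ have disjoint sets of roots. So near any point of $\PP^1$ at most one $t_i$ fails to be \'etale, and each $D_m$ is smooth of pure dimension one. For $m\ge2$ the projection $D_m\to D_{m-1}$ is finite and flat, and its geometric fibres over the roots of $\chi_m$ are single points. If $D_{m-1}$ is geometrically connected, then every geometric connected component of $D_m$ surjects onto it and so contains these points. By induction, $D_r$ is geometrically connected.

Lastly, $D_r\to C_{\theta_i}$ has degree $\prod_{j\ne i}[n_j+1]$ and $\deg C_{\theta_i}=d_{n_i}$, so $D_r$ has the stated multidegree.
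\end{proof}

\begin{remark}
When $r=2$ the hypothesis fails only for $q=2$ and $n_1=n_2=1$. This exception is genuine: Homma and Kim \cite{HK23} showed that the minimal bidegree in $\PP^1\times\PP^1$ is $(q+1,q+1)$ for $q>2$, whereas for $q=2$ the minimal bidegrees are $(3,4)$ and $(4,3)$.
\end{remark}

\subsection{Affine spaces}

We finish with the setting of Katz's original construction. The degree of an affine curve means the degree of its projective closure.

\begin{proposition}\label{affine}
Let $n\ge2$. Every space-filling curve in $\Aff^n$ has degree greater than $[n]-(n-1)/q$. The equations
\[
x_i^q-x_i=(x_1^q-x_1)\,x_{i-1}\qquad(2\le i\le n)
\]
define a smooth, geometrically connected, space-filling curve of degree $[n]$. In particular, the least degree is $[n]$ whenever $n\le q+1$.
\end{proposition}

\begin{proof}
Let $C\subset\Aff^n$ be space-filling. The hyperplane at infinity contributes nothing to the weight of a point lying over $\Aff^n$. Summing over the other $q[n]$ rational hyperplanes and applying lemma \ref{weight}, we obtain $q[n]\deg C\ge q^nd_n$. By \eqref{dn}, this says that
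\[
\deg C\ \ge\ [n]+\frac1{q-1}-\frac nq-\frac{n}{q(q^n-1)} .
\]
Since $n<[n]$, the last fraction is less than $1/(q(q-1))$. This gives the stated bound.

The displayed equations vanish on $k^n$, and they define a finite \'etale covering $A$ of the $x_1$-line of degree $q^{n-1}$. Take a place over $x_1=\infty$ on any geometric component of $A$, and normalise its valuation by $v(x_1)=-1$. Inductively the equations give $q\,v(x_i)=-q+v(x_{i-1})$, and hence $v(x_i)=-[i]/q^{i-1}$. As $[n]$ is prime to $q$, the ramification index of the place is divisible by $q^{n-1}$. So $A$ is geometrically connected and has a single place at infinity. There $x_i$ has a pole of order $q^{n-i}[i]$. The largest of these orders is $[n]$, which is therefore the degree of $A$.
\end{proof}

For $n>q+1$ we have not determined the exact minimum in $\Aff^n$.

\begin{thebibliography}{99}

\bibitem{CDMMM} A.~Campbell, F.~Dedvukaj, D.~McCormick III, H.-B.~Moon and J.~Morales, \emph{On algebraic space filling curves}, preprint, 2023.

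\bibitem{Gabber} O.~Gabber, \emph{On space filling curves and Albanese varieties}, Geom. Funct. Anal. \textbf{11} (2001), 1192--1200.

\bibitem{Hayes} D.~R.~Hayes, \emph{Explicit class field theory for rational function fields}, Trans. Amer. Math. Soc. \textbf{189} (1974), 77--91.

\bibitem{Homma12} M.~Homma, \emph{A bound on the number of points of a curve in a projective space over a finite field}, in Theory and Applications of Finite Fields, Contemp. Math. \textbf{579} (2012), 103--110.

\bibitem{Homma20} M.~Homma, \emph{Fragments of plane filling curves of degree $q+2$ over the finite field of $q$ elements, and of affine-plane filling curves of degree $q+1$}, Linear Algebra Appl. \textbf{589} (2020), 9--27.

\bibitem{HK13} M.~Homma and S.~J.~Kim, \emph{Nonsingular plane filling curves of minimum degree over a finite field and their automorphism groups: supplements to a work of Tallini}, Linear Algebra Appl. \textbf{438} (2013), 969--985.

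\bibitem{HK23} M.~Homma and S.~J.~Kim, \emph{Filling curves for $\PP^1\times\PP^1$}, Comm. Algebra \textbf{51} (2023).

\bibitem{Katz} N.~M.~Katz, \emph{Space filling curves over finite fields}, Math. Res. Lett. \textbf{6} (1999), 613--624.

\bibitem{Lang} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem{Poonen} B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2) \textbf{160} (2004), 1099--1127.

\bibitem{Serre} J.-P.~Serre, \emph{Algebraic Groups and Class Fields}, Graduate Texts in Mathematics \textbf{117}, Springer, 1988.

\bibitem{Tallini} G.~Tallini, \emph{Sulle ipersuperficie irriducibili d'ordine minimo che contengono tutti i punti di uno spazio di Galois $S_{r,q}$}, Rend. Mat. e Appl. (5) \textbf{20} (1961), 431--479.

\end{thebibliography}

\end{document}
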